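\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Total collision in the spatial 4-body problem via a damped oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montgomery and Yu proved that a total collision solution of the spatial
four-body problem stays in a fixed plane if its limiting shape is planar, and
in a fixed line if its limiting shape is collinear. We give a short,
elementary proof. The Cartesian coordinates of the solution all satisfy one
linear equation, which after rescaling is a damped oscillator. An energy
inequality bounds the number of independent coordinates.
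\end{abstract}

\maketitle

\section{Results}

As $N$ gravitating bodies approach total collision, their normalized
configuration approaches the set of central configurations [CCs]. This is
classical; see \cite{Wintner}. Four bodies admit only finitely many CC shapes
\cite{HM}, so for them the shape has a limit, which is a CC.

We put the center of mass at the origin. A configuration is \emph{collinear}
or \emph{planar} if its position vectors span a line or a plane. Our purpose is
to give a simpler proof of the following theorem and of its companion for $N$
bodies. Both are due to Montgomery and Yu \cite[Theorems 1.1 and 1.2]{MY}.

\begin{theorem}\label{thm:four}
Let four bodies in $\R^3$ end in total collision. If the limiting shape is
planar, the whole motion takes place in one fixed plane. If it is collinear,
the whole motion takes place in one fixed line.
\end{theorem}

\begin{theorem}\label{thm:line}
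Let $N$ bodies in $\R^d$ end in total collision with a collinear limiting
shape. Then the whole motion takes place in one fixed line.
\end{theorem}

The planar assertion also extends to all $N$, with no extra work.

\begin{theorem}\label{thm:simplex}
Let $N$ bodies in $\R^d$ end in total collision with a limiting shape whose
mutual distances are not all equal. Then the whole motion takes place in a
fixed subspace of dimension at most $N-2$.
\end{theorem}

The proof in \cite{MY} works in McGehee's blown-up phase space. It shows that
the phase points of given rank form a manifold, computes the linearized flow
normal to this manifold along a rotation orbit of equilibria, and constructs a
reverse Lyapunov function on a tubular neighborhood. All of this is replaced
here by one substitution and one explicit energy function, in
Section~\ref{sec:proof}. We need the same two facts about CCs that are quoted
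in \cite{MY}, and we prove them in Section~\ref{sec:cc}.

\medskip
{\it Sketch of the proof of Theorem \ref{thm:four}.}
Fix the solution and let $t$ be the time remaining until collision. The heights
$z=(z_1,\dots,z_N)$ of the bodies in any fixed direction satisfy a linear
equation $\ddot z=-A(t)z$, the same for all directions. The dimension of the
motion is the number of independent height functions, and each of these is
$O(t^{2/3})$. The matrix $A$ depends only on the mutual distances, so rotations
play no role, and $t^2A(t)$ has a limit $A_0$.

An eigenvalue $\mu$ of $A_0$ gives solutions $t^\alpha$ of the limiting
equation, where $\alpha(1-\alpha)=\mu$. If $\mu>2/9$, both exponents have real
part less than $2/3$, so these solutions decay too slowly to be heights. One
therefore expects the dimension of the motion to be at most the number of
eigenvalues $\mu\le2/9$. The energy inequality proves this. The number is at
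most two for a planar four-body CC, and is one for a collinear CC.

\medskip
The ingredients have earlier sources. The matrix form of Newton's equations
goes back to Brehm, Wintner and Conley; see \cite{AC,AS}.
Lemma~\ref{lem:rate} is Sundman's classical estimate; see \cite{Wintner}.
Lemma~\ref{lem:one} is due to Pacella \cite{Pacella} and Moeckel \cite{Moeckel};
see also \cite{AF}. Lemma~\ref{lem:line} is due to Conley (see \cite{Pacella}),
and our proof is a form of his cone argument. Lemma~\ref{lem:osc} is a case of
Perron's count of decaying solutions \cite{Perron}. We prove it by Chetaev's
device of adding a small cross term to the energy \cite{Chetaev}. Wang and Yu
\cite{WY}, following \cite{HJ}, recently used that device at collisions to
exclude infinite spin. Our contribution is to reduce the theorems to this
linear count.

\section{Recalling Newton's equations}

\subsection{Heights}
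Let $q=(q_1,\dots,q_N)$ be the positions, $m_a>0$ the masses, $M=\sum m_a$, and
$r_{ab}=|q_a-q_b|$. Put
\[
r^2=\|q\|^2=\sum_a m_a|q_a|^2,\qquad U(q)=\sum_{a<b}\frac{m_am_b}{r_{ab}}.
\]
Give $\R^N$ the inner product $\ip yz=\sum m_ay_az_a$, and let
$D=\{z\in\R^N:\sum m_az_a=0\}$. This is the orthogonal complement of the
constant vectors, and $\dim D=N-1$. Define $A=A(q)$ by
\begin{equation}\label{eq:A}
(Az)_a=\sum_{b\ne a}m_b\,\frac{z_a-z_b}{r_{ab}^3}.
\end{equation}
For $y,z\in D$ we have
\begin{equation}\label{eq:forms}
\begin{aligned}
\ip{Ay}{z}&=\sum_{a<b}m_am_b\,r_{ab}^{-3}\,(y_a-y_b)(z_a-z_b),\\
M\ip yz&=\sum_{a<b}m_am_b\,(y_a-y_b)(z_a-z_b).
\end{aligned}
\end{equation}
The operator $A$ has image in $D$, and we regard it as a symmetric operator
on~$D$.

For $e\in\R^d$, the \emph{height vector} of $q$ in the direction $e$ is
$z^e=(e\cdot q_1,\dots,e\cdot q_N)\in D$. Newton's equations say that every
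height vector satisfies
\begin{equation}\label{eq:newton}
\ddot z=-A(q(t))\,z .
\end{equation}
A \emph{normalized CC} is a collision-free configuration $s_0$, with
$\|s_0\|=1$, whose height vectors all satisfy $A(s_0)z=\lambda z$, where
$\lambda=U(s_0)$.

\subsection{The rate of collapse}
Reverse and translate time so that the solution is defined for $0<t<T$ and
$r\to0$ as $t\to0$. If its limiting shape is that of the normalized CC $s_0$,
then the ratios $r_{ab}/r$ tend to the mutual distances of $s_0$. This is the
only convergence we assume.

\begin{lemma}\label{lem:rate}
As $t\to0$,
\[
\|q\|=O(t^{2/3}),\qquad t\|\dot q\|=O(t^{2/3}),\qquad
t^2A(q(t))\to A_0:=\frac{2}{9\lambda}A(s_0).
\]
\end{lemma}

\begin{proof}
By homogeneity, $rU(q)\to\lambda$ and $r^3A(q)\to A(s_0)$. With $h$ the energy,
$\|\dot q\|^2=2(U+h)=O(1/r)$. So it suffices to show that
$r^3/t^2\to9\lambda/2$.

Let $I=r^2$. Then $|\dot I|\le2r\|\dot q\|\to0$, and the Lagrange--Jacobi
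identity gives
\[
\ddot I=2U+4h=(2\lambda+o(1))\,I^{-1/2}.
\]
Hence $\dot I>0$ for small $t$. Multiply by $2\dot I$ and integrate from $0$ to
get $\dot I^2=(8\lambda+o(1))I^{1/2}$, that is,
$r^{1/2}\dot r\to\sqrt{2\lambda}$. A second integration gives
$r^{3/2}/t\to\frac32\sqrt{2\lambda}$.
\end{proof}

\section{Linear analysis at a central configuration}\label{sec:cc}

In this section $s_0$ is a normalized CC with mutual distances $r_{ab}$, and
$A=A(s_0)$.

\begin{definition}
Let $\kappa(s_0)$ be the number of eigenvalues of $A$ on $D$, counted with
multiplicity, that are less than or equal to $\lambda$.
\end{definition}

\begin{lemma}\label{lem:one}
If the $r_{ab}$ are not all equal, then $\kappa(s_0)\le N-2$.
\end{lemma}

\begin{proof}
Define $\rho>0$ by $\lambda=M/\rho^3$, and set
\[
S_{ab}=m_am_b\,(r_{ab}^{-3}-\rho^{-3}),\qquad
Q(z)=\sum_{a<b}S_{ab}(z_a-z_b)^2\quad(z\in\R^N).
\]
By \eqref{eq:forms}, $Q(z)=\ip{Az}{z}-\lambda\|z\|^2$ on $D$, and
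$\sum_{a<b}m_am_br_{ab}^2=M\|s_0\|^2=M$. Thus
$\sum_{a<b}S_{ab}r_{ab}^2=U(s_0)-\lambda=0$. Since $S_{ab}$ has the sign of
$\rho-r_{ab}$, and some $r_{ab}$ differs from $\rho$,
\[
\rho^2\sum_{a<b}S_{ab}=\sum_{a<b}S_{ab}\,(\rho^2-r_{ab}^2)>0 .
\]
The values of $Q$ on the standard basis of $\R^N$ add up to
$2\sum_{a<b}S_{ab}$, so $Q(z)>0$ for some $z$. Adding a constant vector does
not change $Q(z)$, so we may take $z\in D$. Hence one of the $N-1$ eigenvalues
of $A$ exceeds $\lambda$.
\end{proof}

\begin{lemma}\label{lem:line}
If $s_0$ is collinear, then $\kappa(s_0)=1$.
\end{lemma}

\begin{proof}
Label the bodies so that their coordinates along the line are
$\xi_1<\dots<\xi_N$. Then $\xi\in D$ and $A\xi=\lambda\xi$. Let $z\in D$ be an
eigenvector orthogonal to $\xi$, with eigenvalue $\mu$. We must show that
$\mu>\lambda$.

Let $c$ be the least of the slopes $(z_{a+1}-z_a)/(\xi_{a+1}-\xi_a)$, and fix
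an index $a$ at which it is attained. The entries of $y=z-c\xi$ are
nondecreasing, and $y_a=y_{a+1}$. They are not all equal, because $y$ is a
nonzero vector of $D$. So \eqref{eq:forms} gives $0<\ip y\xi=-c\|\xi\|^2$, and
$c<0$.

Now $Ay=\mu y+c(\mu-\lambda)\xi$. Subtract entry $a$ of this equation from
entry $a+1$, using \eqref{eq:A}:
\[
c\,(\mu-\lambda)(\xi_{a+1}-\xi_a)
=\sum_{b\ne a,a+1}m_b\,(y_a-y_b)\bigl(r_{a+1,b}^{-3}-r_{ab}^{-3}\bigr).
\]
For $b<a$ we have $y_a\ge y_b$ and $r_{a+1,b}>r_{ab}$. For $b>a+1$ we have
$y_a\le y_b$ and $r_{a+1,b}<r_{ab}$. So every term on the right is
nonpositive, and some term is negative since $y$ is not constant. As $c<0$, it
follows that $\mu>\lambda$.
\end{proof}

\section{Proof of the theorems from a dimension bound}

\begin{proposition}\label{prop:dim}
A total collision solution with limiting shape $s_0$ stays, for its whole time
of existence, in a fixed subspace of $\R^d$ of dimension at most $\kappa(s_0)$.
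\end{proposition}

{\bf Proof of the theorems.}
The proposition and Lemma~\ref{lem:line} give Theorem~\ref{thm:line}. The
proposition and Lemma~\ref{lem:one} give Theorem~\ref{thm:simplex}. Four
distinct points in a plane cannot be mutually equidistant, so
Theorem~\ref{thm:four} is the case $N=4$, $d=3$ of these two results.\qed

\section{Proof of the dimension bound, Proposition \ref{prop:dim}}
\label{sec:proof}

\subsection{A lemma on damped oscillators}
A damped oscillator that leaves the origin in the infinite past starts with
zero energy and then loses energy. It must therefore lie where its potential
energy is negative. The next lemma shows that this survives a small
perturbation. Primes denote $d/d\tau$.

\begin{lemma}\label{lem:osc}
Let $\gamma>0$, and let $B$ be an invertible symmetric operator on $D$ with
exactly $k$ negative eigenvalues. Let $R(\tau)$, $\tau<\tau_1$, be a continuous
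family of operators on $D$ tending to $0$ as $\tau\to-\infty$. Then the
solutions of
\begin{equation}\label{eq:osc}
x''+\gamma x'+Bx=R(\tau)x
\end{equation}
for which $(x,x')\to0$ as $\tau\to-\infty$ form a vector space of dimension at
most $k$.
\end{lemma}

\begin{proof}
Take $\delta>0$ so small that the eigenvalues of
$C=\gamma\,\mathrm{Id}-\delta B$ lie in $(0,1/\delta)$. Put
\[
p=x'+\delta Bx,\qquad E=\|p\|^2+\ip{Bx}{x}.
\]
Along a solution, $p'=-Cx'-Bx+Rx$, and so
\[
E'=-2\ip{Cx'}{x'}-2\delta\|Bx\|^2-2\delta\ip{Bx}{Cx'}+2\ip{p}{Rx}.
\]
The third term is at most $\delta\|Bx\|^2+\delta\|Cx'\|^2$, and
$\delta\|Cx'\|^2\le\ip{Cx'}{x'}$. Therefore
\[
E'\le-\ip{Cx'}{x'}-\delta\|Bx\|^2+2\ip{p}{Rx}.
\]
The first two terms make up a fixed negative definite quadratic form in
$(x,x')$. The last is a quadratic form whose coefficients tend to $0$. Hence
there is a $\tau_0$, independent of the solution, such that $E'<0$ whenever
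$\tau\le\tau_0$ and $(x,x')\ne0$.

Let $x$ be a nonzero solution with $(x,x')\to0$. By uniqueness for linear
equations, $(x,x')$ never vanishes. So $E$ decreases strictly on
$(-\infty,\tau_0]$ from the limit $0$, and
\[
\ip{Bx(\tau_0)}{x(\tau_0)}\le E(\tau_0)<0 .
\]
Thus $x\mapsto x(\tau_0)$ maps our space of solutions injectively onto a
subspace of $D$ on which the quadratic form of $B$ is negative definite. Such a
subspace has dimension at most $k$.
\end{proof}

\subsection{The heights as oscillators}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $F\subset\R^d$ be the span of all the vectors $q_a(t)$, for $1\le a\le N$
and $0<t<T$. The linear map sending $e\in\R^d$ to the function $z^e(\cdot)$ has
kernel $F^\perp$. So these height functions form a vector space of dimension
$\dim F$.

The operator $A_0$ of Lemma~\ref{lem:rate} has exactly $\kappa(s_0)$
eigenvalues that are at most $2/9$. As $\beta$ increases from $1/2$ to $2/3$,
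the number $\beta(1-\beta)$ decreases to $2/9$. Choose $\beta\in(1/2,2/3)$ so
that $A_0$ has no eigenvalue in $(2/9,\,\beta(1-\beta)]$. Then
\[
B=A_0-\beta(1-\beta)\,\mathrm{Id}
\]
is invertible and has exactly $\kappa(s_0)$ negative eigenvalues.

Given a height function $z$, write $z(t)=t^\beta x(\tau)$ with $\tau=\log t$.
Then
\[
t^2\ddot z=t^\beta\bigl(x''+(2\beta-1)x'-\beta(1-\beta)x\bigr).
\]
So \eqref{eq:newton} becomes \eqref{eq:osc}, with $\gamma=2\beta-1>0$ and
$R=A_0-t^2A(q(t))$. By Lemma~\ref{lem:rate}, $R\to0$ as $\tau\to-\infty$. By
the same lemma,
\[
x=t^{-\beta}z\qquad\text{and}\qquad x'=t^{-\beta}(t\dot z-\beta z)
\]
are $O(t^{2/3-\beta})$, so they tend to $0$. The map $z\mapsto x$ is linear and
injective, and Lemma~\ref{lem:osc} gives $\dim F\le\kappa(s_0)$.
\end{proof}

\section{Appendices}

The two notes below are not used in the proofs.

\subsection{A note on vertical regularity}
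Let $s_0$ span a proper subspace of $\R^d$. For variations in any one direction
perpendicular to this subspace, the Hessian of $U$ on the unit sphere is given
by $\lambda\,\mathrm{Id}-A(s_0)$. The variations of this kind that come from
rotations are the height vectors of $s_0$. So $s_0$ is \emph{vertically
regular} in the sense of \cite{MY} exactly when $\kappa(s_0)$ equals the
dimension of its span. Proposition~\ref{prop:dim} therefore contains the key
proposition of that paper, and also gives a bound when vertical regularity
fails. The rotational directions need no separate treatment here, because
taking $\beta<2/3$ turns them into negative directions of $B$.

\subsection{A note on five bodies}
Albouy and Sun \cite[Theorem 1.1]{AS} prove that at a planar, noncollinear CC
of five bodies, $\lambda$ is a double eigenvalue of $A(s_0)$ and the two other
eigenvalues on $D$ are larger. Thus $\kappa(s_0)=2$. By
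Proposition~\ref{prop:dim}, a five-body total collision solution with a planar
limiting shape also stays in a fixed plane.

\end{document}
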